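# Square-root threshold for entanglement distillation from sources with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entangled pairs emitted by a source with memory are correlated, and iterative distillation acts on them as a renormalisation of a matrix-product operator. For the recurrence protocol, convergence was known for a noise strength $\epsilon$ that vanishes linearly in $1-\tau$, where $\tau$ is the ergodicity coefficient of the memory. We show that the true threshold follows a square-root law. For $\epsilon\le1/7$, the protocol converges for every source if $\tau^2+\epsilon^2+6\epsilon^4+40\epsilon^6\le1$. If instead $\epsilon>0$ and $\tau^2+\epsilon^2+6\epsilon^4\ge1$, there is a source whose output becomes separable. We also prove convergence for all $\epsilon\le1/5$, $\tau\le0.9$, and determine the exact worst-case threshold of the 5-qubit protocol.

---

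Entanglement distillation converts many noisy pairs into fewer good ones by local operations and classical communication [1]. For independent, identical pairs its iterative versions are well understood: a round is a map on four probabilities, and convergence is a question about that map [2,3]. A source with memory breaks this picture. Distillable entanglement has been studied for correlated sources [4,5], but this does not tell us whether a given simple protocol still works.

Waeldchen, Gertis, Campbell and Eisert [6] addressed this question by describing the pairs as a matrix-product operator (MPO), on which each round acts as a renormalisation step. They proved that the recurrence protocol converges if

$$\epsilon\le\frac17\,\frac{1-\tau^4}{1+\tau^4},\tag{1}$$

and found a slightly larger region by computer. For the 5-qubit protocol they obtained $\epsilon\le1/33$. We know of no later improvement of these bounds. Recent work on related flows concerns noisy boundary states of topological models [7] and post-selected concatenated codes under independent noise [8]. It has remained open whether slow mixing is a real obstruction, and if so, how much noise a long memory allows.

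In this work we answer both questions. The obstruction is real, but it sets in at $\epsilon\approx\sqrt{1-\tau^2}$, far above (1). For $\tau\ge0.989$ our upper and lower bounds on the threshold differ by less than one percent.

### Setting and formalism

We use the setting of Ref. [6]. A Bell-diagonal, locally purifiable MPO is given by four completely positive maps $M^x\in\{A,B,C,D\}$ on the $\chi\times\chi$ matrices of a memory. They belong to the Bell states $\phi^+,\phi^-,\psi^+,\psi^-$, and we take them in the Heisenberg picture. Up to normalisation, a string of Bell states has probability

$$\operatorname{Tr}[M^{x_1}\cdots M^{x_L}]\quad\text{(ring)},\qquad \operatorname{tr}[\sigma\,M^{x_1}\cdots M^{x_L}(\Omega)]\quad\text{(open chain)}.$$

Here $\operatorname{Tr}$ is the trace of a linear map, $\sigma$ is a state and $\Omega>0$. We write $N=B+C+D$ for the noise and $E=A+N$ for the transfer map.

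For a positive map $F$, let $\|F\|=\|F(\mathbb 1)\|_\infty$. By the Russo–Dye theorem this is the norm induced by the operator norm, and hence the 1-to-1 norm of the dual map $F^\dagger$ used in Ref. [6]. In the gauge where $A^\dagger$ preserves the trace, that is, $A(\mathbb 1)=\mathbb 1$, define

$$\epsilon_0=\max(\|B\|,\|C\|,\|D\|),\qquad \tau_0=\max_{\operatorname{tr}Y=0}\frac{\|A^\dagger(Y)\|_1}{\|Y\|_1}.$$

We denote by $\mathcal S(\epsilon,\tau)$ the class of all sources, of any finite $\chi$, with $\epsilon_0\le\epsilon$ and $\tau_0\le\tau\le1$.

### Protocols and renormalisation

Both protocols act on neighbouring pairs. One round of the recurrence protocol of Ref. [6] is a bilateral parity test followed by Hadamard gates. Conditioned on the success of the tests, it gives

$$A_{n+1}=A_n^2+B_n^2,\quad B_{n+1}=C_n^2+D_n^2,\quad C_{n+1}=\{A_n,B_n\},\quad D_{n+1}=\{C_n,D_n\}.\tag{2}$$

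The 5-qubit protocol measures the syndrome of the five-qubit code on each block of five pairs and applies the correction of weight at most one [1]. It involves no post-selection, so $E_{n+1}=E_n^5$.

The *infidelity* of an output pair is the probability that it is not in $\phi^+$. If it tends to zero, any fixed number of output pairs converges to a product of maximally entangled states.

### Recurrence protocol

**Theorem 1 (Convergence).** *Suppose that one of the following holds:*

1. $\epsilon\le1/5$ *and* $\tau\le9/10$;
2. $\epsilon\le1/7$ *and* $\tau^2+\epsilon^2+6\epsilon^4+40\epsilon^6\le1$.

*Then for every source in $\mathcal S(\epsilon,\tau)$ and all $n\ge n_0$, each output pair has infidelity at most $\Lambda q^{2^{n/2}}$ after $n$ rounds, with $q<1$. For infinite rings, the constants $n_0,\Lambda,q$ depend only on $(\epsilon,\tau)$. For open chains, $\Lambda$ may also depend on the condition number of $\Omega$. For finite rings, $n_0$ and $\Lambda$ may also depend on $\chi$. None of the constants depends on the length.*

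Condition 2 contains the whole region (1). Indeed, (1) implies $\epsilon\le1/7$ and $\epsilon\le\frac27(1-\tau^2)$, and so $\epsilon^2+6\epsilon^4+40\epsilon^6\le2\epsilon^2\le1-\tau^2$.

The proofs are given in the appendices. The argument of Ref. [6] restores trace preservation after every second round, at the price of a condition number controlled by $\epsilon^2/(1-\tau)$. We never change the gauge. Instead we follow the ratio of the largest to the smallest eigenvalue of a positive matrix under $A_n$. This ratio can at most roughly double in a round, while the noise is squared every two rounds. A long memory is therefore harmless, provided that it is eventually forgotten.

The next result shows that this proviso cannot be dropped.

**Theorem 2 (Failure).** *Let $\epsilon>0$ and $\tau^2+\epsilon^2+6\epsilon^4\ge1$. Then $\mathcal S(\epsilon,\tau)$ contains a source with a classical memory and a primitive transfer map whose output is separable between the two parties after finitely many rounds.*

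The mechanism is as follows. The memory runs a clock, which survives an error-free pair with weight $\tau$. While the clock runs, the source may also make errors, and double errors pass the parity test. Two sites thus carry weight $\tau^2+\epsilon^2$, and later rounds add $6\epsilon^4$. Once the total exceeds one, post-selection favours histories in which the clock never stops. The source can then use the clock to place a sparse pattern of erasures that the protocol cannot remove.

Let $\epsilon_c(\tau)$ be the supremum of those $\epsilon$ for which all sources in $\mathcal S(\epsilon,\tau)$ converge. For $\tau\ge0.989$, Theorems 1 and 2 give

$$\epsilon_c^2+6\epsilon_c^4\ \le\ 1-\tau^2\ \le\ \epsilon_c^2+6\epsilon_c^4+40\epsilon_c^6 .\tag{3}$$

In particular, $\epsilon_c^2=(1-\tau^2)-6(1-\tau^2)^2+O((1-\tau^2)^3)$ as $\tau\to1$.

For small $\tau$, an upper bound comes from the memoryless source $(A,B,C,D)=(1,t,0,0)$. Two rounds of (2) map $t$ to $4t^2/(1+t^2)^2$. The root $t\approx0.2956$ of $t^3+t^2+3t=1$ is a fixed point, so $\epsilon_c<0.296$ for every $\tau$. The bounds compare as follows.

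| $\tau$ | Eq. (1) | lower bound on $\epsilon_c$ | upper bound on $\epsilon_c$ |
|---|---|---|---|
| 0 | 0.143 | 0.2 | 0.296 |
| 0.9 | 0.030 | 0.2 | 0.296 |
| 0.99 | 0.0029 | 0.1333 | 0.1341 |
| 0.999 | 0.00029 | 0.0444 | 0.0445 |

### 5-qubit protocol

As in Ref. [6], the noise is now measured in the gauge $E(\mathbb 1)=\mathbb 1$, and open chains end with $\Omega=\mathbb 1$. Let $p_*\approx0.1311$ be the root of $4p^3-11p^2+9p=1$ in $(0,1)$.

**Theorem 3 (Error correction).** *If $\|N_0\|<p_*$, and in particular if $\epsilon_0<p_*/3\approx1/22.9$, the infidelity tends to zero doubly exponentially. This holds on open chains, and on rings if $E_0^\dagger$ has ergodicity coefficient below one. For every $\epsilon>p_*/3$, there is an open chain with $\epsilon_0\le\epsilon$ whose output is separable after finitely many rounds.*

The polynomial behind $p_*$ is the familiar probability of two or more errors among five independent qubits [9]. Here it bounds the failure probability for an arbitrary quantum memory, and a classical memory attains it.

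### Perspectives

We have located the boundary of guaranteed convergence for slowly mixing sources up to a term of order $\epsilon^6$. Several questions remain. For $\tau\le0.9$ the threshold is only confined to $[0.2,0.296]$. Our failing sources have large memories, so better thresholds may hold at fixed $\chi$. The failing source in Theorem 3 has a periodic memory, and we do not claim that $p_*$ is optimal among mixing ones. Finally, the flow (2), like that of Ref. [6], describes the branch in which all tests succeed. Discarding failed pairs and regrouping the survivors defines a different flow, which we have not treated.

## Appendix A: 5-qubit protocol

We prove Theorem 3. Define

$$f(p)=1-(1-p)^5-5p(1-p)^4,\qquad\text{so that}\qquad f(p)-p=p(1-p)(4p^3-11p^2+9p-1).$$

The cubic is negative on $[0,p_*)$ and positive on $(p_*,1]$. The iterates of the increasing function $f$ therefore tend to $0$ below $p_*$ and to $1$ above it. Since $f(p)\le10p^2$, convergence to $0$ is doubly exponential.

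*Convergence.* Let $p_n=\|N_n\|$, and note that $E_n(\mathbb 1)=\mathbb 1$ for all $n$. Let $T_{k,j}$ be the sum of all products of $k$ factors $A_n$ or $N_n$ with at least $j$ factors $N_n$, applied to $\mathbb 1$. Let $P_{k,j}$ be the probability of at least $j$ successes in $k$ independent trials with success probability $p_n$.

We claim that $T_{k,j}\le P_{k,j}\mathbb 1$. This is clear for $k=0$ or $j=0$. Otherwise, by induction,

$$T_{k,j}=A_n(T_{k-1,j})+N_n(T_{k-1,j-1})\le P_{k-1,j}\mathbb 1+(P_{k-1,j-1}-P_{k-1,j})N_n(\mathbb 1)\le P_{k,j}\mathbb 1 .$$

The code corrects every single error, so $N_{n+1}(\mathbb 1)\le T_{5,2}$ and $p_{n+1}\le f(p_n)$.

On an open chain the infidelity is at most $p_n$. On a ring of $L$ output pairs it is at most $\chi^2p_n/\operatorname{Tr}E_0^{5^nL}$. The denominator tends to one under the stated ergodicity assumption.

*Failure.* Fix $p$ with $p_*<p\le\min(3\epsilon,1)$. We define distributions $\pi_m$ on error strings of length $5^m$, adaptively in the manner of Santha–Vazirani sources [10]. Under $\pi_0$, each of the three errors has probability $p/3$. Under $\pi_{m+1}$, five sub-blocks are drawn in turn from $\pi_m$ until two of them have decoded to an error. Any remaining sub-blocks are then error free.

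Every error of weight two is decoded wrongly. Indeed, after the correction it has trivial syndrome and weight between one and three, whereas all non-trivial stabilisers have weight four. So $\pi_m$ decodes to an error with probability equal to the $m$-th iterate $f^{m}(p)$. The three logical errors are equally likely, because the code, the decoder and $\pi_m$ are invariant under the cyclic permutation of $X,Y,Z$.

Choose $m$ with $f^m(p)\ge1/2$, and let the source emit independent strings from $\pi_m$. Its memory stores the part of the current string emitted so far, and starts empty. Given any memory state, each error has probability $p/3$ or $0$, so $\epsilon_0\le\epsilon$. After $m$ rounds the pairs are independent, and all their Bell weights are at most $1/2$. Such Bell-diagonal states are separable [1]. ∎

## Appendix B: Recurrence protocol

The proof of Theorem 1 has three steps. We state them here and prove them in Appendices C and D.

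For a matrix $X>0$ and a positive map $F$, define

$$r(X)=\frac{\lambda_{\max}(X)}{\lambda_{\min}(X)}-1,\qquad \mu(F)=\lambda_{\min}(F(\mathbb 1)).$$

We say that $F$ has *type* $(\alpha,\beta)$ if $\mu(F)>0$ and

$$r(F(X))\le\alpha\,r(X)+\beta\qquad\text{for all }X>0 .$$

The quantity $\log(1+r(X))$ is Hilbert's projective distance from $X$ to $\mathbb 1$ [11,12]. Affine estimates of this kind, and the invariant cones they produce, are standard for transfer operators [13]. Their use here is that they close under the nonlinear flow (2).

Start from $(\alpha_0,\beta_0,b_0,c_0,d_0)=(\tau,0,\epsilon,\epsilon,\epsilon)$ and iterate

$$\begin{aligned}&\alpha_{n+1}=\alpha_n^2+b_n^2,\qquad \beta_{n+1}=(1+\alpha_n)\beta_n+b_n^2,\\ &b_{n+1}=c_n^2+d_n^2,\qquad c_{n+1}=2(1+\beta_n)b_n,\qquad d_{n+1}=2c_nd_n .\end{aligned}\tag{4}$$

Write $\nu_n=b_n+c_n+d_n$ and $\mu_n=\mu(A_n)$.

**Lemma 1 (Comparison flow).** *For every source in $\mathcal S(\epsilon,\tau)$, the map $A_n$ has type $(\alpha_n,\beta_n)$, and*

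$$\|B_n\|\le b_n\mu_n,\qquad\|C_n\|\le c_n\mu_n,\qquad\|D_n\|\le d_n\mu_n .$$

**Lemma 2 (Convergence of the comparison flow).** *Under either condition of Theorem 1, $\alpha_n\to0$, the sequence $\beta_n$ is bounded, and $\nu_n=O(q^{2^{n/2}})$ for some $q<1$.*

**Lemma 3 (Infidelity).** *If $\alpha_n\to0$, $\nu_n\to0$ and $\beta_n$ is bounded, then for $n\ge n_0$ the infidelity is at most a constant times $\nu_n$. The constant and $n_0$ have the dependence stated in Theorem 1.*

Together, these lemmas prove Theorem 1.

## Appendix C: Mathematical concepts and proofs

### 1. Rules for types

**Lemma 4 (Products and sums).** *Let $F$ have type $(\alpha,\beta)$.*

*(a) We have $\|F\|\le(1+\beta)\mu(F)$ and $\mu(F^2)\ge\mu(F)^2$, and $F^2$ has type $(\alpha^2,(1+\alpha)\beta)$.*

*(b) If $G$ is a positive map with $\|G\|\le g\mu(F)$, then $F+G$ has type $(\alpha+g,\beta+g)$, and $\mu(F+G)\ge\mu(F)$.*

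*Proof.* Positivity gives $\lambda_{\min}(F(X))\ge\mu(F)\lambda_{\min}(X)$, and hence the bound on $\mu(F^2)$. The other claims in (a) follow by setting $X=\mathbb 1$ in the definition of type and by applying the definition twice.

For (b), adding $G(X)\ge0$ does not lower the smallest eigenvalue. It raises the largest one by at most $\|G\|\lambda_{\max}(X)$. Hence

$$r(F(X)+G(X))\le r(F(X))+\frac{\|G\|\lambda_{\max}(X)}{\mu(F)\lambda_{\min}(X)}\le r(F(X))+g\,(1+r(X)).\qquad∎$$

### 2. Proof of Lemma 1

Let $X>0$, and let $z$ and $w$ be the midpoint and the width of its spectrum. For pure states $\psi,\psi'$, the matrix $A_0^\dagger(\psi-\psi')$ is traceless and has trace norm at most $2\tau$. Thus

$$\operatorname{tr}[(\psi-\psi')A_0(X)]=\operatorname{tr}[A_0^\dagger(\psi-\psi')(X-z\mathbb 1)]\le\tau w .$$

So the spectrum of $A_0(X)$ has width at most $\tau w$. Moreover $\lambda_{\min}(A_0(X))\ge\lambda_{\min}(X)$. Hence $A_0$ has type $(\tau,0)$, and $\mu_0=1$.

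Assume the claim for $n$. Then $\|B_n^2\|\le b_n^2\mu_n^2\le b_n^2\mu(A_n^2)$. By Lemma 4, $A_{n+1}=A_n^2+B_n^2$ has type $(\alpha_{n+1},\beta_{n+1})$, and $\mu_{n+1}\ge\mu_n^2$. The three noise bounds now follow from (2), sub-multiplicativity and $\|A_n\|\le(1+\beta_n)\mu_n$. ∎

### 3. Proof of Lemma 2

All coefficients in (4) are non-negative. The flow is therefore monotone in its initial data, and intermediate values may be rounded upwards. Each row of the two tables below follows from the preceding row by one step of (4), rounded upwards.

**Two rounds at once.** Let $x_n=\max(b_n,c_n+d_n)$ and $\kappa_n=1+\beta_n$. Suppose that $x_n\le y\le1/2$ and $\alpha_n,\alpha_{n+1}\le1$. Then

$$b_{n+1}+d_{n+1}\le y^2,\quad d_{n+1}\le y^2/2,\quad c_{n+1}\le2\kappa_ny,\quad\kappa_{n+1}\le2\kappa_n-1+y^2\le2\kappa_n .\tag{5}$$

It follows that $b_{n+2}\le4\kappa_n^2y^2+y^4/4$ and $c_{n+2}+d_{n+2}\le4\kappa_n(b_{n+1}+d_{n+1})\le4\kappa_ny^2$. Therefore

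$$x_{n+2}\le(4\kappa_n^2+y^2/4)\,y^2,\qquad\kappa_{n+2}\le4\kappa_n-2 .\tag{6}$$

By (5), once $\beta_n$ is known to be bounded, it suffices to prove the decay of $x_n$ for even $n$.

**Condition 1.** It suffices to take $\epsilon=0.2$ and $\tau=0.9$.

| $n$ | $\alpha_n$ | $\beta_n$ | $b_n$ | $c_n$ | $d_n$ |
|---|---|---|---|---|---|
| 0 | 0.9 | 0 | 0.2 | 0.2 | 0.2 |
| 1 | 0.85 | 0.04 | 0.08 | 0.4 | 0.08 |
| 2 | 0.7289 | 0.0804 | 0.1664 | 0.1664 | 0.064 |
| 3 | 0.559 | 0.167 | 0.032 | 0.360 | 0.022 |
| 4 | 0.314 | 0.262 | 0.1301 | 0.075 | 0.016 |
| 5 | 0.116 | 0.362 | 0.006 | 0.329 | 0.003 |
| 6 | 0.014 | 0.405 | 0.109 | 0.017 | 0.002 |
| 7 | 0.013 | 0.423 | 0.001 | 0.307 | 0.001 |
| 8 | 0.001 | 0.429 | 0.095 | 0.003 | 0.001 |

Put $y_8=0.095$ and $y_{n+2}=9.01\,y_n^2$. Then $y_{n+2}\le0.86\,y_n$ and $9.01\,y_n\le0.86^{2^{(n-8)/2}}$. We claim that for all even $n\ge8$,

$$x_n\le y_n,\qquad\alpha_n\le y_n^2/9,\qquad\beta_n+7y_n^2\le1/2 .$$

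The table gives this for $n=8$. Assume it for $n$, and write $y=y_n$. Then (4) gives $\alpha_{n+1}\le1.001y^2$ and $\beta_{n+1}\le\beta_n+1.06y^2\le1/2$. Using $b_{n+1}\le y^2$, we obtain

$$\alpha_{n+2}\le3y^4\le y_{n+2}^2/9,\qquad\beta_{n+2}+7y_{n+2}^2\le\beta_n+1.6y^2+5.2y^2\le1/2 .$$

Finally, (6) with $\kappa_n\le3/2$ gives $x_{n+2}\le y_{n+2}$. This proves the claim, and with it the lemma under condition 1.

**Condition 2.** The case $\epsilon=0$ is immediate if $\tau<1$. If $\epsilon=0$ and $\tau=1$, the input already consists of perfect pairs and Theorem 1 is trivial; we exclude this point from Lemma 2. So let $\epsilon>0$, and put $\eta=\epsilon^2\le1/49$.

Let bars denote the flow obtained from (4) by replacing $\alpha_n$ with $1$ in the equation for $\beta_{n+1}$. It bounds $\beta_n,b_n,c_n,d_n$ as long as all earlier $\alpha_j$ are at most one, and it obeys (5) and (6). At $\epsilon=1/7$ it satisfies the following bounds.

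| $n$ | $\bar\beta_n$ | $\bar b_n$ | $\bar c_n$ | $\bar d_n$ |
|---|---|---|---|---|
| 1 | 1/49 | 2/49 | 2/7 | 2/49 |
| 2 | 0.0425 | 0.0833 | 0.0833 | 0.0234 |
| 3 | 0.0920 | 0.0075 | 0.1737 | 0.0039 |
| 4 | 0.1841 | 0.0302 | 0.0164 | 0.0014 |
| 5 | 0.3692 | 0.0003 | 0.0716 | 0.0001 |
| 6 | 0.7385 | 0.00513 | 0.0009 | 0.0001 |

Let $Q_n=64\bar\kappa_n^2\bar x_n$. The table gives $Q_6<0.993$. Whenever $Q_n\le1$, Eq. (6) yields

$$Q_{n+2}\le64\,(4\bar\kappa_n-2)^2(2\bar\kappa_n+1)^2\bar x_n^2\le Q_n^2 .$$

Thus $\bar x_n\le0.993^{2^{(n-6)/2}}/64$ for even $n\ge6$. Together with the table and (5), this also shows that $\bar b_n\le0.0302$ for all $n\ge3$.

For general $\epsilon$, the barred quantities are polynomials in $\epsilon$ with non-negative coefficients. By induction, $\bar b_n,\bar c_n,\bar d_n$ are divisible by $\epsilon^{2^{\lfloor n/2\rfloor}}$, and $\bar b_3=\bar c_2^2+\bar d_2^2$ is divisible by $\epsilon^4$. Hence, for $\epsilon\le1/7$ and $n\ge3$,

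$$\bar b_n^2\le0.0302^2\,(49\eta)^4\le108\,\eta^3\le t(1-t),\qquad t:=110\,\eta^3<0.001 .\tag{7}$$

It remains to control $\alpha_n$. By assumption, $\alpha_1=\tau^2+\eta\le1-u$, where $u=6\eta^2+40\eta^3\le7\eta^2$. Since $b_1=2\eta$ and $u^2\le\eta^3$,

$$\alpha_2\le1-2u+u^2+4\eta^2\le1-v,\qquad v:=8\eta^2+79\eta^3\le10\eta^2 .$$

Since $b_2=4\eta(1+\eta)$,

$$\alpha_3\le1-2v+v^2+16\eta^2(1+\eta)^2\le1-126\eta^3+116\eta^4\le1-t .$$

Suppose that $\alpha_j\le1-t$ for $3\le j\le n$. Then $b_n\le\bar b_n$, and (7) gives $\alpha_{n+1}\le(1-t)^2+t(1-t)=1-t$. So the barred bounds hold for all $n$.

For $n\ge3$ we now have $\alpha_{n+1}\le(1-t)\alpha_n+b_n^2$, and hence $\sum_n\alpha_n<\infty$. Finally, $\beta_n\le\exp(\sum_j\alpha_j)\sum_jb_j^2<\infty$. ∎

## Appendix D: Bounding observables

We prove Lemma 3. By Lemmas 1 and 4, $E_n$ has type $(\alpha_n+\nu_n,\beta_n+\nu_n)$, with $\mu(E_n)\ge\mu_n$ and $\|N_n\|\le\nu_n\mu_n$. Put

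$$K=2+2\sup_n(\beta_n+\nu_n),$$

and choose $n_0$ such that $\alpha_n+\nu_n\le1/(5K^2)$ for $n\ge n_0$. For such $n$, both $A_n$ and $E_n$ have type $(1/(5K^2),\,K/2-1)$. A map of this type preserves the set $\{X>0:1+r(X)\le K'\}$ for every $K'\ge K$.

**Open chains.** Let $K'=\max(K,1+r(\Omega))$. Every $X=E_n^k(\Omega)$ satisfies $1+r(X)\le K'$. Therefore

$$N_n(X)\le\nu_n\mu_n\lambda_{\max}(X)\mathbb 1\le K'\nu_n\,E_n(X).$$

Applying the remaining factors $E_n$ and the state $\sigma$ shows that the infidelity is at most $K'\nu_n$ at every site.

For rings we also need a spectral gap.

**Lemma 5 (Gap).** *Let $F$ have type $(1/(5K^2),\,K/2-1)$ with $K\ge2$, and put $\theta=1-1/(4K)$. Then $F(\xi)=\lambda\xi$ for some $\lambda\ge\mu(F)$ and $\mathbb 1\le\xi\le K\mathbb 1$. There is a positive functional $\omega$ with $\omega(\xi)=1$ such that $(F/\lambda)^j(Z)\to\omega(Z)\xi$ for all $Z$. Moreover,*

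$$\|F^j\|\le K\lambda^j,\qquad|\lambda^{-j}\operatorname{Tr}F^j-1|\le\chi^2\theta^j .$$

*Proof.* The positive matrices of unit trace with $1+r(X)\le K$ form a compact convex set, which $X\mapsto F(X)/\operatorname{tr}F(X)$ maps to itself. Brouwer's theorem gives an eigenvector $\xi$, which we scale so that $\lambda_{\min}(\xi)=1$. From $\xi\ge\mathbb 1$ we get $\lambda\ge\mu(F)$ and $\|F^j\|\le K\lambda^j$.

Let $0\le Z\le\xi$. One of the matrices $Z$ and $\xi-Z$, call it $Z'$, satisfies $\|F(Z')\|_\infty\ge\lambda\|\xi\|_\infty/2$. Put $\delta=1/(4K)$ and $Y=Z'+\delta\xi$. Then $r(Y)\le K(1+\delta)/\delta\le5K^2$, and so $1+r(F(Y))\le1+K/2\le K$. Consequently $F(Y)\ge\lambda\xi/(2K)$, and $F(Z')\ge\delta\lambda\xi$.

Thus $F(Z)/\lambda$ lies in the order interval $[\delta\xi,\xi]$ or in $[0,(1-\delta)\xi]$. By linearity, $F/\lambda$ sends each point of an interval $[s\xi,s'\xi]$ into a subinterval of the same form that is shorter by the factor $\theta$. Iterating gives $(F/\lambda)^j(Z)=\omega(Z)\xi+O(\theta^j)$, with $\omega$ linear and positive. So the eigenvalue $\lambda$ is simple, and all others have modulus at most $\theta\lambda$. This gives the trace bound. ∎

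**Rings.** The infidelity is $\operatorname{Tr}[N_nE_n^{L-1}]/\operatorname{Tr}E_n^L$. Apply Lemma 5 to $F=E_n$. As $L\to\infty$, the ratio tends to $\omega(N_n(\xi))/\lambda$. This is at most $K\nu_n$, because $N_n(\xi)\le K\nu_n\mu_n\mathbb 1\le K\nu_n\lambda\xi$.

For finite $L$, we use that a completely positive map $G$ with Kraus operators $G_i$ obeys $0\le\sum_i|\operatorname{tr}G_i|^2=\operatorname{Tr}G\le\chi^2\|G\|$. Choose $L_0=2^j$ with $\chi^2\theta^{L_0}\le1/2$.

If $L\ge L_0$, the numerator is at most $\chi^2K\nu_n\lambda^L$ and the denominator is at least $\lambda^L/2$. The infidelity is then at most $2\chi^2K\nu_n$.

If $L<L_0$, take $n\ge n_0+j$ and write $m=\mu_{n-j}$. By (2), the maps $E_n-A_{n-j}^{L_0}$ and $E_{n-j}^{L_0}-E_n$ are completely positive. The first fact, with Lemma 5 applied to $A_{n-j}$, gives $\operatorname{Tr}E_n^L\ge m^{L_0L}/2$. The second gives $\mu_n\le\|E_n\|\le(Km)^{L_0}$. The numerator is thus at most $\chi^2\nu_n(Km)^{L_0L}$, and the infidelity is at most $2\chi^2K^{L_0^2}\nu_n$. ∎

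## Appendix E: A source that defeats the recurrence protocol

We prove Theorem 2. For $\epsilon\ge1/3$, the memoryless source $(1,\frac13,\frac13,\frac13)$ is already separable. So let $\epsilon<1/3$ and $\eta=\epsilon^2$. By lowering $\tau$, we may assume that $\tau^2=1-\eta-6\eta^2$. Note that $\tau>\epsilon$.

A classical memory is given by four non-negative matrices $M^x$. They define the completely positive maps $X\mapsto\sum_{s,s'}M^x_{ss'}X_{s's'}|s\rangle\langle s|$, whose norms are the largest row sums. We regard each entry $M_{ss'}$ as a vector with four components. Then (2) reads $(M_{n+1})_{ss''}=\sum_{s'}(M_n)_{ss'}\star(M_n)_{s's''}$, with the commutative bilinear product

$$(a,b,c,d)\star(a',b',c',d')=(aa'+bb',\ cc'+dd',\ ab'+ba',\ cd'+dc').$$

Applying $n$ rounds to a list of $2^n$ vectors means multiplying neighbours, $n$ times over. The first component of the result is at least the product of all first components. We call a vector *flat* if its four components are equal.

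### 1. Gain from undetected errors

**Lemma 6 (Gain).** *Four rounds applied to 16 copies of $(\tau,\epsilon,\epsilon,\epsilon)$ give a first component $a_4>1$.*

*Proof.* In this proof, $(a_n,b_n,c_n,d_n)$ denotes the vector after $n$ rounds. We have $a_1=1-6\eta^2\ge25/27$, $b_1=d_1=2\eta$ and $c_1=2\tau\epsilon$. Next, $a_2=1-8\eta^2+36\eta^4$ and $b_2=c_2=4\eta a_1$. Hence

$$a_3=a_2^2+b_2^2=1-56\eta^4+1296\eta^8,\qquad b_3\ge16\eta^2a_1^2 .$$

So $a_4=a_3^2+b_3^2\ge1+\eta^4(256a_1^4-112)>1$. ∎

### 2. Sparse erasures

Flat vectors play the role of erased pairs. We need a sparse set of erasures that destroys the output however it is aligned with the blocks of the protocol. The construction is inspired by the translation invariance of winning sets in Schmidt's game [14].

**Lemma 7 (Erasures).** *If fewer than $2^k$ of $4^k$ vectors are not flat, the result of $2k$ rounds is flat.*

*Proof.* The product of two flat vectors is flat. The product of a flat vector with any vector has the form $(g,h,g,h)$, and the product of this with a flat vector is flat. So two rounds on four vectors give a flat result unless at least two of them are not flat. The number of non-flat vectors is therefore at least halved every two rounds. ∎

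Let $S_m$ be the set of integers whose residue modulo $16^m$ has no zero among its $m$ digits in base 16.

**Lemma 8 (All alignments).** *Assign vectors to any $16^m$ consecutive integers, with flat vectors at the members of $S_m$. Then the result of $4m$ rounds is flat.*

*Proof.* For $m=0$, every integer lies in $S_0$. For $m\ge1$, cut the window into 16 intervals of length $16^{m-1}$. The integers whose leading digit is zero form a cyclic interval of that length, which meets at most two of the 16. On the other intervals $S_m$ agrees with $S_{m-1}$, so by induction they give flat vectors. Now apply Lemma 7 with $k=2$. ∎

### 3. The clock

Let $f_m=(15/16)^{m-1}$. By Lemma 6, we can fix $m$ so large that

$$\gamma:=\tfrac1{16}\log\big(a_4^{1-f_m}\epsilon^{16f_m}\big)>0 .$$

Put $P=16^m$. The memory has clock states $s\in\mathbb Z_P$ and an idle state $\circ$. Its non-zero entries are:

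- $M_{s,s+1}=(\epsilon,\epsilon,\epsilon,\epsilon)$ and $M_{s,\circ}=(1-\epsilon,0,0,0)$ for $s\in S_m$;
- $M_{s,s+1}=(\tau,\epsilon,\epsilon,\epsilon)$ and $M_{s,\circ}=(1-\tau,0,0,0)$ for $s\notin S_m$;
- $M_{\circ,\circ}=(1,0,0,0)$.

The matrix $A$ is stochastic, and each of its rows has weight at least $1-\tau$ on $\circ$. So the associated channel is a mixture of a reset, with weight $1-\tau$, and another channel. This gives $\tau_0\le\tau$, and clearly $\epsilon_0\le\epsilon$.

Let $n\ge4m$ and $\ell=2^n$. After $n$ rounds, three kinds of non-zero entries remain:

- *clock* entries $(s,s)$, which equal $w_s(1,1,1,1)$ by Lemma 8;
- *leak* entries $(s,\circ)$;
- the *idle* entry $(\circ,\circ)$, which equals $(1,0,0,0)$.

Consider the clock started at $s=0$. A fraction $1-f_m$ of its blocks of 16 sites is disjoint from $S_m$ and has first component $a_4$. Each of the other blocks has first component at least $\epsilon^{16}$. Therefore

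$$W:=\max_sw_s\ge\exp(\gamma\ell).\tag{8}$$

On a ring, the flat clock entries thus dominate the idle entry, and the output tends to the maximally mixed state. This source is reducible, however, and we now remove that feature.

### 4. A primitive source

Put $\Gamma=4^\ell$ and $\delta=\Gamma^{-3}$. Add $\delta(1,\epsilon,\epsilon,\epsilon)/(P+1)$ to every entry of the initial matrices, and divide by $1+\delta$. The new source still belongs to $\mathcal S(\epsilon,\tau)$. All its entries are strictly positive, so its transfer map is primitive. We omit the overall factor $1/(1+\delta)$, which does not affect the state.

The row sums of the unperturbed transfer matrix are at most $2$, and the perturbation adds at most $2\delta$. After $n$ rounds, each entry is therefore the sum of two non-negative parts. The unperturbed part has components at most $\Gamma$. The *remainder* has components at most $(2+2\delta)^\ell-2^\ell\le\delta\Gamma$. In particular, $1\le W\le\Gamma$.

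Apply $2k$ further rounds, with $k\ge2$, and put $R=4^k$. Expand an entry $(s,s')$ of the result over the intermediate memory states and over the two parts of each of its $R$ factors. This gives at most $(2P+2)^R$ non-negative terms.

*Terms that are not flat.* Consider a non-zero term with $i$ idle factors, $h$ leak factors and $j$ remainders. Only a remainder can leave $\circ$, so $h\le j+1$. The components of the term are at most

$$4^R\,W^{R-i-j-h}\,\Gamma^{h}\,(\delta\Gamma)^j\ \le\ 4^R\,\Gamma\,W^{R-(i+j)} .$$

If the term is not flat, Lemma 7 gives $i+j+h\ge2^k$, and hence $i+j\ge(2^k-1)/2$.

*A large flat term.* Let $s_*$ attain the maximum in (8). Take a remainder from $s$ to $s_*$, then $R-2$ clock factors at $s_*$, and then a remainder from $s_*$ to $s'$. This term is flat by Lemma 7. Each of the two remainders has first component at least $\delta\epsilon^\ell/(P+1)$. To see this, use the perturbation once, in the first or last step respectively, and follow the clock without errors in all other steps. So the components of this term are at least $W^{R-2}\delta^2\epsilon^{2\ell}/(P+1)^2$.

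The ratio of the non-flat contribution to the flat one is therefore at most

$$\mathrm{const}(P,k)\;\Gamma^7\,\epsilon^{-2\ell}\,W^{\,2-(2^k-1)/2}.$$

Fix $k$ such that $\gamma\,[(2^k-1)/2-2]>7\log4+2\log(1/\epsilon)$. By (8), the ratio tends to zero as $n\to\infty$. Fix $n$ for which it is at most one.

After $n+2k$ rounds, every entry then has the form $u(1,1,1,1)+v$ with $0\le v_x\le u$. No component exceeds half of the sum, so every entry is a multiple of a separable Bell-diagonal state [1]. The state of a ring or an open chain is a non-negative combination of tensor products of these entries. It is therefore separable, and it remains so in all later rounds. ∎

## References

[1] C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A **54**, 3824 (1996).

[2] D. Deutsch, A. Ekert, R. Jozsa, C. Macchiavello, S. Popescu and A. Sanpera, Phys. Rev. Lett. **77**, 2818 (1996).

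[3] C. Macchiavello, *On the analytical convergence of the QPA procedure*, arXiv:quant-ph/9807074.

[4] F. G. S. L. Brandão and J. Eisert, J. Math. Phys. **49**, 042102 (2008).

[5] F. Buscemi and N. Datta, J. Math. Phys. **51**, 102201 (2010).

[6] S. Waeldchen, J. Gertis, E. T. Campbell and J. Eisert, Phys. Rev. Lett. **116**, 020502 (2016); arXiv:1503.04822.

[7] L. Le-Nestour, D. Pérez-García and A. Ruiz-de-Alarcón, *Renormalization flows for 1D mixed states and a quantum Goursat lemma*, arXiv:2607.08568.

[8] L. H. English, H. Luo, Y. Wang, B. Srivastava, S. D. Bartlett and D. J. Williamson, *Duality constrains optimal thresholds in quantum error correction*, arXiv:2607.21160.

[9] B. Rahn, A. C. Doherty and H. Mabuchi, *Exact performance of concatenated quantum codes*, arXiv:quant-ph/0206061.

[10] M. Santha and U. V. Vazirani, J. Comput. Syst. Sci. **33**, 75 (1986).

[11] G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957).

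[12] D. Reeb, M. J. Kastoryano and M. M. Wolf, *Hilbert's projective metric in quantum information theory*, arXiv:1102.5170.

[13] C. Liverani, Ann. of Math. **142**, 239 (1995).

[14] W. M. Schmidt, Trans. Amer. Math. Soc. **123**, 178 (1966).
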